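# Dispersionless BKP Hierarchy and Quadrant Löwner–Kufarev Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Löwner chains of the quadrant with an arbitrary driving measure. Such a chain extends locally to a smooth solution of the dispersionless BKP hierarchy consisting of Löwner chains if and only if the wave front set of its driving measure contains no multiple of $dx$. For compactly supported data the extension is unique. Measures with finitely many smoothly moving atoms give finite-variable reductions.

## 1. Introduction

Gibbons and Tsarev [6] discovered that finite-variable reductions of the dispersionless KP hierarchy describe conformal maps of domains with growing slits. The same relation is now known for several other hierarchies, and [2] gives a survey.

The dispersionless BKP (dBKP) hierarchy was treated by Takebe [14]. He proved that one-variable reductions satisfy the quadrant Löwner equation. Conversely, he constructed solutions from $N$ such equations, with parameters $\lambda_i$ and driving functions $V_i$ subject to the Gibbons–Tsarev system. In the first time $x=t_1$, the inverse $g$ of the Lax function of such a solution satisfies
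$$\frac{\partial g}{\partial x}=\sum_{i=1}^N\frac{\mu_i\,g}{V_i^2-g^2},\qquad \mu_i=\frac{\partial u}{\partial\lambda_i}\frac{\partial\lambda_i}{\partial x}.\tag{1.1}$$

Finitely many slits are a very special kind of growth. General growing hulls in the quadrant are described by the *quadrant Löwner–Kufarev equation*
$$\frac{\partial g}{\partial x}=\frac1{2g}\left(c(x)+\int\frac{d\nu_x(\eta)}{g^2-\eta}\right),\tag{1.2}$$
where $c$ is real and $\nu_x$ is a positive measure on $\mathbb R$. Equation (1.1) is the case $c=-2\sum\mu_i$, $\nu_x=-2\sum\mu_iV_i^2\delta_{V_i^2}$.

Our aim is to extend both directions of the correspondence to (1.2). We show that a chain (1.2) is locally the initial value of a smooth solution which satisfies (1.2) at all small higher times *if and only if* the wave front set of $d\nu_x(\eta)\,dx$ contains no multiple of $dx$ (Corollary 4.2). The solution then satisfies a Löwner–Kufarev equation in every time. For compactly supported data it is unique among compactly supported solutions of this type.

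The result compares with earlier work as follows.

- The reductions in [2, 6, 14] have finitely many distinct driving functions. Arsie, Lorenzoni, Perletti and van Gemst [3] showed that regular non-diagonalisable systems give no further reductions of dispersionless KP. We allow colliding atoms, infinitely many atoms, and absolutely continuous or singular continuous measures, on both sides of the quadrant and at its corner.
- Pavlov, Prokhorov, Vasil'ev and Zakharov [11] considered general driving measures in the chordal case. They noted that the multi-slit system does not generalise directly, and studied slits grown one after another instead. Zabrodin [17] relates the dBKP hierarchy to symmetric domains with smooth boundary. Our hulls need not have a smooth boundary.
- The Benney equations with continuous spectrum were studied by Teshukov [15] and, in kinetic form, by Han-Kwan and Rousset [7]. These works concern regular data under a hyperbolicity or Penrose condition, which keeps the derivative of the Lax function away from zero. That derivative vanishes at the tip of a slit.
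- In place of the hodograph method we use holomorphic discs with boundary on a real surface, in the spirit of LeBrun and Mason [10]. The Lax equations follow as in the Riemann–Hilbert method of Takasaki and Takebe [12, 13]; see also the $\bar\partial$-method of [9]. The new point is that the singular functions attached to (1.2) define a *smooth* complex structure on a wedge in $\mathbb C^2$.

Our results concern real, growing chains and small higher times. The formal computations of [14] also allow complex coefficients and measures of mixed sign, which we do not treat.

Section 2 fixes the definitions. Section 3 proves that the wave front condition is necessary, and Section 4 proves existence and uniqueness. Section 5 gives classes of admissible measures and recovers $N$-variable reductions. Section 6 contains an explicit example.

## 2. Dispersionless BKP hierarchy

Let $t=(x,t')$ with $x=t_1$ and $t'=(t_3,\dots,t_m)$, where $m\ge3$ is an arbitrary odd number. Let
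$$\mathcal L(w;t)=w+u(t)w^{-1}+u_2(t)w^{-3}+\cdots$$
be a formal series with smooth real coefficients, and let $g(z;t)$ be its inverse. We write $\partial_n=\partial/\partial t_n$. The dBKP hierarchy [12] is
$$\partial_n\mathcal L=\partial_w\mathcal B_n\,\partial_x\mathcal L-\partial_x\mathcal B_n\,\partial_w\mathcal L,\qquad \mathcal B_n=(\mathcal L^n)_{\ge0},\quad n\text{ odd}.\tag{2.1}$$
Equivalently, $\partial_ng=\partial_x\big(\mathcal B_n(g;t)\big)$.

Put $y=w^2=\eta+ib$, $\Lambda(y;t)=\mathcal L^2$ and $G(z^2;t)=g^2$. The first quadrant of the $w$-plane becomes the half-plane $\mathbb H=\{b>0\}$. Equation (2.1) reads $D_n\Lambda=0$, where
$$D_n=\partial_n-\chi_n\partial_x+\psi_n\partial_y,\qquad \chi_n=\partial_w\mathcal B_n,\quad\psi_n=2w\,\partial_x\mathcal B_n .$$
Here $\chi_n$ and $\psi_n$ are real polynomials in $y$, with $\psi_n(0)=0$ and $\chi_3=3(y+u)$. The $D_n$ commute, by the Zakharov–Shabat equations [12, 13]. We set
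$$h=-\Lambda_x/\Lambda_y,\qquad Z=\partial_x+h\,\partial_y ,$$
so that $Z\Lambda=0$ and $\partial_xG=h(G;t)$.

**Definition 2.1.** A family $\mathcal L(w;t)$ is *of Löwner type* if, for some $R$, the series $h$ is the expansion at infinity of
$$h(y;t)=c(t)+\int\frac{d\nu_t(\eta)}{y-\eta},\tag{2.2}$$
where $c$ is real, $\nu_t\ge0$ is a finite measure on $[-R,R]$, and (2.2) is smooth in $(y,t)$ for $|y|>R$.

Such a family is a *Löwner chain* if its only variable is $x$, and a *Löwner solution* if it solves (2.1). It is *compact* if it is defined for all $x\in\mathbb R$ and there is $\ell_0$ such that $h=0$ for $|x|\ge\ell_0$ and $\mathcal L=w$ for $x\le-\ell_0$.

Condition (2.2) is equation (1.2). For a compact family, $\Lambda(y;t)$ is obtained by solving $d\varphi/ds=h(\varphi;s,t')$ backwards from $\varphi(x)=y$. Since $\operatorname{Im}h\le0$ on $\mathbb H$, this defines a conformal map of $\mathbb H$ into itself. Thus $\mathcal L$ maps the quadrant onto the complement of a hull which grows with $x$.

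**Proposition 2.2.** *For a Löwner solution, $h$ is smooth in $(y,t)$ for $y\notin[-R,R]$, and there*
$$[D_n,Z]=(Z\chi_n)\,Z.\tag{2.3}$$
*Moreover,*
$$\partial_nG=\chi_n(G)h(G)+\psi_n(G)=-2\partial_nu+\int\frac{\chi_n(\eta)\,d\nu_t(\eta)}{G-\eta}.\tag{2.4}$$

*Proof.* Cut $h$ off in $t$ and take the Fourier transform in $t$. The result is holomorphic and locally uniformly bounded in $y\notin[-R,R]$, and it decays rapidly for $y$ in a disc outside $\{|y|\le R\}$. By the two-constants theorem it decays rapidly on every compact subset of $\mathbb C\setminus[-R,R]$. Hence $h$ is smooth.

The field $[D_n,Z]$ annihilates $\Lambda$ and has no $\partial_n$ component, so it is a multiple of $Z$. Its $\partial_x$ component gives (2.3) for large $y$, and analytic continuation gives it everywhere.

The first equality in (2.4) is $D_n\Lambda=0$. The middle expression differs from the integral by a polynomial in $G$, which is determined by $\partial_nG=-2\partial_nu+O(z^{-2})$. ∎

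For atomic measures, (2.4) says that the speeds are $\chi_n(V_i^2)$, as in the hydrodynamic system of [14].

**Definition 2.3.** A Löwner chain on an open interval $I$ is *transversal* if for every $\rho\in C_c^\infty(I)$ there is $\kappa_0>0$ such that
$$\iint\rho(x)e^{-i(kx+l\eta)}\,d\nu_x(\eta)\,dx=O(|k|^{-\infty})\quad\text{uniformly for }|l|\le\kappa_0|k|.\tag{2.5}$$

This says that the wave front set of $d\nu_x\,dx$ contains no multiple of $dx$ [8, §8.1].

We shall use *almost analytic extensions*. By Borel's construction, a smooth function of $\eta$ and of parameters has a smooth extension $f$ to complex $y$ such that $\partial_{\bar y}f$ and all its derivatives are $O(b^\infty)$. The construction preserves the support in the real variables, and gives $f(\bar y)=\overline{f(y)}$ for real functions. An almost analytic function which vanishes for $b=0$ is $O(b^\infty)$ with all its derivatives.

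## 3. From the dBKP hierarchy to transversal Löwner chains

**Theorem 3.1.** *Let $\mathcal L$ be a Löwner solution in $(x,t_3)$, defined near $I\times\{0\}$. Then its restriction to $t_3=0$ is transversal on $I$.*

The proof lets $t_3$ play the role of the imaginary part of $x$. Approximate first integrals were used in a similar way for scalar first-order equations by Asano [4].

*Proof.* Write $t,D,\chi,\psi$ for $t_3,D_3,\chi_3,\psi_3$. Fix a real $\rho\in C_c^\infty(I)$ and a real cutoff $\rho_1(\eta)$ equal to $1$ near $[-R,R]$. For $|t|\le\delta$, let $X,Y$ be the first integrals of the real vector field $D|_{b=0}$ with $(X,Y)=(x,\eta)$ at $t=0$. The function
$$A=\rho(X)\rho_1(Y)\frac{\partial(X,Y)}{\partial(x,\eta)}$$
has compact support in $(x,\eta)$ and satisfies $A_t-(\chi A)_x+(\psi A)_\eta=0$.

Extend $A,X,Y$ almost analytically to $0\le b\le1$, the last two in the form
$$X=x+3t\big(y+u(x,0)\big)+t^2X_2,\qquad Y=y+tY_1,\tag{3.1}$$
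with $X_2,Y_1$ almost analytic and real for $b=0$. Then $DX$, $DY$ and $A_t-(\chi A)_x+(\psi A)_y$ are $O(b^\infty)$ with all derivatives.

We claim that for small $\delta$
$$|ZX|\ge b/4.\tag{3.2}$$
By (3.1), $X_x=1+O(t)$ and $X_y=3t+O(t^2)$, and both have imaginary part $O(t^2b)$. If $|hX_y|\le\frac12$, then (3.2) is clear. Otherwise $|h-c|\ge1/(9|t|)$. The Cauchy–Schwarz inequality gives
$$b\,|h-c|^2\le-\nu_t(\mathbb R)\operatorname{Im}h,$$
so $-\operatorname{Im}h\ge b/(Ct^2)$. Since $\operatorname{Im}(X_x/X_y)=O(b)$, we obtain
$$|ZX|=|X_y|\,|h+X_x/X_y|\ge b/(C'|t|),$$
which proves (3.2).

Put $q=ZY/ZX$. As $|h|\le C/b$, we have $q=O(b^{-2})$ and $\partial_{\bar y}q=O(b^\infty)$. By (2.3),
$$Dq=\frac{Z(DY)-q\,Z(DX)}{ZX}=O(b^\infty).$$

For $|k|\ge1$ and $|l|\le\delta|k|/2$ define
$$\Psi=e^{-i(kX+lY)},\qquad f=qA\Psi,\qquad \mathcal I(b,t)=\iint f\,d\eta\,dx.$$
For every $N$, both $\partial_bf-i\partial_\eta f$ and $\partial_tf-\partial_x(\chi f)+\partial_\eta(\psi f)$ are $O(|k|b^N|\Psi|)$. Therefore
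$$|\partial_b\mathcal I|+|\partial_t\mathcal I|\le C_N|k|\,b^N\sup_{\eta,x}|\Psi|.$$

Put $t_*=-\delta\operatorname{sgn}k$ and integrate along the broken line
$$(b,t):\quad(0,0)\to(|k|^{-1},0)\to(|k|^{-1},t_*)\to(1,t_*).$$
By (3.1), $\operatorname{Im}X=(3t+O(t^2))b$ and $|\operatorname{Im}Y|\le2b$. Hence $|\Psi|\le C$ on the first two segments, and $|\Psi|\le e^{-\delta|k|b}$ on the third. Each segment contributes $O(|k|^{-\infty})$, and so does $\mathcal I(1,t_*)$. Thus $\mathcal I(0+,0)=O(|k|^{-\infty})$.

At $t=0$ we have $q=h$, so $\mathcal I(0+,0)$ is the Fourier transform of $\rho(x)\rho_1(\eta)h(\eta+i0;x)$ at $(k,l)$. The estimate also holds at $(-k,-l)$, so it holds for the imaginary part of this distribution. That imaginary part is $-\pi\rho\,d\nu_x\,dx$, which gives (2.5). ∎

## 4. From transversal Löwner chains to the dBKP hierarchy

The converse of Theorem 3.1 is our main result.

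**Theorem 4.1.** (i) *Let $\mathcal L^0(w;x)$ be a compact transversal Löwner chain. There are $\varepsilon,\varrho>0$, independent of $m$, such that the dBKP hierarchy has a compact Löwner solution on*
$$x\in\mathbb R,\qquad\|t'\|:=\sum_{n\ge3}\varrho^n|t_n|<\varepsilon,$$
*equal to $\mathcal L^0$ at $t'=0$.*

(ii) *If $U$ is open and connected, two compact Löwner solutions on $\mathbb R\times U$ which agree for one value of $t'$ coincide.*

By (ii), the solutions for different $m$ are restrictions of one another.

**Corollary 4.2.** *For a Löwner chain $\mathcal L^0$ defined near $x_0$, the following are equivalent.*

1. *It is transversal near $x_0$.*
2. *It extends to a Löwner solution in $(x,t_3)$ near $(x_0,0)$.*
3. *For every $m$, it extends to a Löwner solution in $(x,t_3,\dots,t_m)$ near $(x_0,0)$.*

*Proof.* By Theorem 3.1 only $1\Rightarrow3$ remains. Multiply $h$ by a nonnegative cutoff equal to $1$ near $x_0$. Apply Theorem 4.1 to the resulting compact chain, and call the solution $\mathcal L$.

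Near $x_0$ the same field $Z$ annihilates $\mathcal L^0$ and $\mathcal L|_{t'=0}$. Hence $\mathcal L^0=\Phi(\mathcal L|_{t'=0})$ for an odd series $\Phi(z)=z+O(z^{-1})$ with constant coefficients. Write $(\Phi^n)_{\ge0}=\sum_ka_{nk}z^k$ and $\hat t_k=\sum_na_{nk}t_n$. Then $(\Phi(\mathcal L)^n)_{\ge0}=\sum_ka_{nk}\mathcal B_k$, so $\Phi(\mathcal L(w;\hat t))$ is the required solution. ∎

To prove Theorem 4.1 we first continue the chain to complex $x=\xi+i\sigma$. We use the wedges
$$W(R',\kappa)=\{(y,x):|\sigma|<\kappa\,d(y)\},\qquad d(y)=\min\{1,\operatorname{dist}(y,[-R',R'])\}.$$
A smooth function on a wedge, or on its double cover $w=\sqrt y$, is called

- *moderate* if each derivative is $O(d^{-N})$ for some $N$;
- *flat* if each derivative is $O(|\sigma|^\infty)$.

Both bounds are required on bounded sets. The product of a moderate and a flat function is flat. A function or form is *symmetric* if complex conjugation of the variables conjugates it.

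**Lemma 4.3.** *There are $\kappa,\ell,C>0$ and a symmetric moderate function $\tilde h$ on $W(2R,\kappa)$ with the following properties. It is holomorphic in $y$, including at $\infty$. It equals $h$ for $\sigma=0$ and vanishes for $|\xi|\ge\ell$. The derivative $\partial_{\bar x}\tilde h$ is flat, and*
$$\operatorname{Im}\tilde h\le Cb\qquad\text{if }b>0,\ |\sigma|<\kappa\min(b,1).\tag{4.1}$$

*Proof.* Let $\hat h(y,k)$ be the Fourier transform of $h$ in $x$, and $\hat\nu(k,l)$ that of $d\nu_x\,dx$. For $b>0$,
$$\hat h(y,k)=\hat c(k)-i\int_0^\infty e^{ily}\hat\nu(k,l)\,dl.$$
For $|y|<2R$ split the integral at $l=\kappa_0|k|$ and use (2.5), treating $b<0$ by symmetry. For $|y|\ge2R$ use the smoothness of $h$. This gives
$$|\hat h(y,k)|\le Cd^{-1}\big(e^{-4\omega(k)}+e^{-\kappa_0|k|d}\big)$$
with an even function $\omega\ge1$ such that $\omega(k)/\log|k|\to\infty$.

Let $\vartheta$ be an even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\tilde\rho(x)$ be an almost analytic extension of a nonnegative cutoff equal to $1$ on $[-\ell_0,\ell_0]$. Define
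$$\tilde h(y,x)=\frac{\tilde\rho(x)}{2\pi}\int e^{ikx}\,\vartheta\!\left(\frac{k\sigma}{\omega(k)}\right)\hat h(y,k)\,dk .$$
For $|\sigma|<\kappa_0d/3$ the integrand is bounded by $Cd^{-1}(e^{-2\omega}+e^{-2\kappa_0|k|d/3})$, and each derivative in $\xi$ or $\sigma$ costs a factor $|k|$. With Cauchy's estimates in $y$, this shows that $\tilde h$ is moderate for $\kappa=\kappa_0/4$.

The operator $\partial_{\bar x}$ acts only on $\tilde\rho$ and $\vartheta$. On the support of $\vartheta'$ we have $|k\sigma|\ge\omega$. There $|k|\ge1/|\sigma|$, and the above bound becomes $Cd^{-1}e^{-2\omega}$. Hence $\partial_{\bar x}\tilde h$ is flat.

It remains to prove (4.1). Outside the rectangle $Q=\{|\eta|<2R+1,\ 0<b<1\}$ we have $d=1$, and (4.1) follows from symmetry and the bounds on derivatives.

For $y\in Q$, first replace $h$ by its convolution in $x$ with an approximate identity $e_j\ge0$ whose Fourier transform has compact support. All the bounds above are uniform in $j$. For real $\xi_0,s$ with $|s|<\kappa$, put $f(y)=\tilde h(y,\xi_0+sy)$. For small $b$ the cutoff $\vartheta$ plays no role, so
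$$f(y)=\int K(y,x')h(y;x')\,dx',\qquad K=\tilde\rho(\xi_0+sy)\,e_j(\xi_0+sy-x').$$
The kernel $K$ is almost analytic in $y$ and nonnegative for real $y$. Write
$$\frac{K(y,x')}{y-\eta'}=\frac{K(\eta',x')}{y-\eta'}+\frac{K(y,x')-K(\eta',x')}{y-\eta'}.$$
The first term has nonpositive imaginary part. The second is continuous up to $b=0$ and real there. Hence $\limsup\operatorname{Im}f\le0$ on the lower side of $Q$.

On the other sides $\operatorname{Im}f\le Cb$, and in $Q$ the Laplacian of $f$ is bounded because $\partial_{\bar x}\tilde h$ is flat. These bounds do not depend on $j,\xi_0,s$. The maximum principle for $\operatorname{Im}f-C'b(2-b)$ gives $\operatorname{Im}f\le2C'b$. Every point considered in (4.1) lies on one of these lines, so letting $j\to\infty$ completes the proof. ∎

**Lemma 4.4.** *On some wedge $W=W(R_1,\kappa_1)$ there are symmetric moderate functions $\tilde\Lambda=\tilde{\mathcal L}^2$ and $\tilde M$, holomorphic in $y$, and symmetric forms*
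$$\theta_1=dy+\beta_1\,d\sigma,\qquad\theta_2=dx+\beta_2\,d\sigma$$
*with flat $\beta_1,\beta_2$, such that*
$$2w\,d\tilde{\mathcal L}\wedge d\tilde M=\theta_1\wedge\theta_2,\qquad d\tilde\Lambda=\tilde\Lambda_y\,(\theta_1-\tilde h\,\theta_2).\tag{4.2}$$
*The functions $1/\tilde\Lambda$, $1/\tilde\Lambda_y$ are moderate, and $\partial_{\bar x}\tilde\Lambda$, $\partial_{\bar x}\tilde M$ are flat. At infinity $\tilde\Lambda=y+O(1)$ and $\tilde M=x+O(y^{-1})$. For $\sigma=0$,*
$$\tilde{\mathcal L}=\mathcal L^0,\qquad\tilde M=x+\int_{-\infty}^x\big(g_z(z;s)-1\big)\,ds\,\Big|_{z=\mathcal L^0}.$$

*Proof.* For $s\le\xi$ let $\varphi(s)=\varphi(s;y,x)$ solve
$$\frac{d\varphi}{ds}=\tilde h(\varphi,s+i\sigma),\qquad\varphi(\xi)=y.$$
If $|\sigma|<\kappa_1\min(|b|,1)$ with $\kappa_1$ small, then (4.1) and symmetry give $|\operatorname{Im}\varphi(s)|\ge e^{-2C\ell}|b|$. If $|y|\ge R_1$ with $R_1$ large, then $|\varphi(s)|>2R+1$, since $\tilde h$ is bounded in that region. Thus $\varphi$ is defined on $W$. It is holomorphic in $y$, bounded on bounded sets, and stays at distance at least $d/C$ from $[-2R,2R]$.

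As a function of $y$, $\varphi$ is univalent on each half-plane $\pm b>|\sigma|/\kappa_1$, and $\varphi_y\to1$ at infinity. After decreasing $\kappa_1$, Koebe's distortion theorem gives $1/\varphi_y=O(d^{-1})$ on bounded sets. Also
$$\varphi_\xi=-\tilde h(y,x)\,\varphi_y,\qquad\varphi_\sigma(s)=\varphi_y(s)\int_\xi^s\frac{\tilde h_\sigma(\varphi(s'),s'+i\sigma)}{\varphi_y(s')}\,ds'.$$
Induction on the number of derivatives, with Cauchy's estimates in $y$, shows that $\varphi$, $1/\varphi$ and $1/\varphi_y$ are moderate on any narrower wedge, uniformly in $s$.

Let $\sqrt{\varphi(s)}$ be the branch equal to $w$ at $s=\xi$, and put $z=\tilde{\mathcal L}=\sqrt{\varphi(-\infty)}$. Use $(z,\xi,\sigma)$ as local coordinates and write $\sqrt{\varphi(s)}=\tilde g(z,s+i\sigma)$. Define
$$S=xz+\int_{-\infty}^\xi\big(\tilde g(z,s+i\sigma)-z\big)\,ds,\qquad\tilde M=S_z.$$
Then $S_\xi=w$ and $S_{\bar x}=\int_{-\infty}^\xi\tilde g_{\bar x}\,ds$. Differentiating the equation for $\tilde g^2$ gives
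$$2\tilde g\,\tilde g_{\bar x}(z,s+i\sigma)=\varphi_y(s)\int_{-\infty}^s\frac{\tilde h_{\bar x}(\varphi(s'),s'+i\sigma)}{\varphi_y(s')}\,ds'.$$
Hence $\beta=-2iS_{\bar x}$ is flat. It is holomorphic and odd in $w$, and
$$dS=\tilde M\,d\tilde{\mathcal L}+w\,dx+\beta\,d\sigma .$$

Taking the exterior derivative in the coordinates $(w,\xi,\sigma)$, we find
$$d\tilde{\mathcal L}\wedge d\tilde M=(dw-\beta_\xi\,d\sigma)\wedge(dx+\beta_w\,d\sigma).$$
This is the first identity in (4.2), with $\beta_1=-2w\beta_\xi$ and $\beta_2=\beta_w$. It implies that $d\tilde\Lambda$ and $d\tilde M$ are combinations of $\theta_1$ and $\theta_2$. Restricting to $d\sigma=0$ identifies the coefficients as the derivatives in $y$ and $\xi$. The second identity follows from $\tilde\Lambda_\xi=-\tilde h\tilde\Lambda_y$, and the $\bar x$-derivatives are flat because the $\beta_j$ are. The remaining assertions follow from the definitions. ∎

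Multiply $\beta_1,\beta_2$ by an even cutoff function of $\sigma/d$, with $d$ replaced by a regularised distance, and decrease $\kappa_1$. By flatness, $\theta_1,\theta_2$ become *smooth* forms on $\mathbb C^2$, equal to $dy,dx$ to infinite order on $\sigma=0$. The identities (4.2) still hold in $W$.

*Proof of Theorem 4.1 (i).* Let $x\in J=[-\ell-2,\ell+2]$.

**Step 1: the discs.** Let $\tilde G(\cdot,x)$ be the inverse of $\tilde\Lambda(\cdot,x)$ near infinity. For large $r$ put
$$E(a,x)=a+\big(1-\vartheta(|a|/r)\big)\big(\tilde G(a,x)-a\big).$$
A function $X$ on $\Delta=\{|a|\le3r\}$ defines a disc
$$\gamma_X(a)=\big(E(a,X(a)),X(a)\big).$$
Thus $\gamma_X=(a,X)$ for $|a|\le r$, and $\tilde\Lambda\circ\gamma_X=a$ for $|a|\ge2r$.

Let $\Pi$ be the projection onto nonnegative Fourier modes on $\partial\Delta$. We seek a symmetric $X$ with
$$\gamma_X^*(\theta_1\wedge\theta_2)=0,\qquad\Pi(\tilde M\circ\gamma_X)=P_t(a):=\sum_{n\text{ odd}}nt_na^{(n-1)/2}.\tag{4.3}$$
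The left-hand sides define a smooth map from a neighbourhood of the constants $x\in J$ in $C^{1,1/2}(\Delta)$ to $C^{1/2}(\Delta)\times\Pi C^{1,1/2}(\partial\Delta)$. All spaces here consist of symmetric functions.

For $t'=0$ the constant $X=x$ solves (4.3). The linearisation there is
$$v\mapsto\big(E_av_{\bar a}-E_{\bar a}v_a,\ \Pi(g_zv)\big).$$
After rescaling $a$ by $r$, it differs from $v\mapsto(v_{\bar a},\Pi v)$ by $O(1/r)$ in norm, uniformly on $J$. The latter map is an isomorphism: its inverse sends $(f,p)$ to $p$ plus the Cauchy transform of $f$, which lies in $C^{1,1/2}(\Delta)$ [16, Ch. I].

Fix a large $r$ and put $\varrho=2\sqrt r$. Then $t\mapsto P_t$ is a bounded linear map, uniformly in $m$. For $\|t'\|<\varepsilon$ the implicit function theorem gives a unique solution $X$ near $x$, depending smoothly on $P_t$.

The first equation in (4.3) is elliptic with smooth coefficients. By interior Schauder estimates, $X$ is smooth inside $\Delta$, and depends smoothly on $P_t$ in every interior $C^j$ norm. In particular, the estimates below are uniform in $m$.

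By symmetry $|\operatorname{Im}X|\le\sup|dX|\,|\operatorname{Im}a|$. So for small $\varepsilon$ the disc lies in $W$, except over a real segment inside $|a|<r$.

**Step 2: the Lax function.** Put $\Lambda=\tilde\Lambda\circ\gamma_X$ and $M=\tilde M\circ\gamma_X$. The form $\gamma_X^*\theta_1$ is close to $da$. By (4.2) and (4.3), the forms $\gamma_X^*\theta_2$, $d\Lambda$ and $dM$ are multiples of it.

On $2r<|a|<3r$ we have $\Lambda=a$, so $M$ is holomorphic in $a$ there. By the boundary condition, both functions continue to $|a|>2r$, with
$$M=P_t(\Lambda)+O(\Lambda^{-1}).\tag{4.4}$$

The Beltrami coefficient of $\gamma_X^*\theta_1$ is smooth, small, symmetric and supported in $|a|\le2r$. Its Beltrami equation has a unique solution $y=a+O(1)$ vanishing at $a=0$. This solution is a symmetric diffeomorphism of $\mathbb C$ and depends smoothly on the coefficient [1, 5]. At $t'=0$ it is $E(a,x)$.

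From now on we use $y$ as the coordinate on the disc, and write the disc as $\Gamma(y;t)=(Y,X)$. Then:

- $\Gamma$ is smooth and symmetric;
- $Y(0;t)=0$ and $Y_{\bar y}(0;t)=0$;
- $\Gamma(y;x,0)=(y,x)$.

The functions $\Lambda$ and $M$ are holomorphic in $y$ off the segment $[-r_1,r_1]$, where $r_1=5r/2$. So $\mathcal L=\sqrt\Lambda$ is a real odd series in $w=\sqrt y$, equal to $\mathcal L^0$ at $t'=0$.

**Step 3: the Lax equations.** Let $\Omega=\Gamma^*(\theta_1\wedge\theta_2)$, now a form in $(y,t)$. By (4.2),
$$\begin{aligned}\mathcal L_w\,\partial_nM-\partial_n\mathcal L\,M_w&=\sqrt{y/Y}\;\Omega(\partial_\eta,\partial_n),\\ 2w\,(\mathcal L_x\,\partial_nM-\partial_n\mathcal L\,M_x)&=\sqrt{y/Y}\;\Omega(\partial_x,\partial_n).\end{aligned}$$
The right-hand sides are continuous across the real axis, including at $y=0$. Hence both expressions are entire in $y$. The second vanishes at $y=0$, because $Y(0;t)=0$.

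By (4.4), at infinity they equal $\chi_n+O(y^{-1})$ and $\psi_n+O(1)$ respectively. Liouville's theorem therefore gives
$$\mathcal L_w\,\partial_nM-\partial_n\mathcal L\,M_w=\partial_w\mathcal B_n,\qquad\mathcal L_x\,\partial_nM-\partial_n\mathcal L\,M_x=\partial_x\mathcal B_n.$$
For $n=1$ the first equation is $\mathcal L_wM_x-\mathcal L_xM_w=1$. Eliminating $\partial_nM$ now gives (2.1).

**Step 4: the Löwner property.** Put $p_j=\Gamma^*\theta_j(\partial_\eta)$ and $q_j=\Gamma^*\theta_j(\partial_x)$. By (4.2), the meromorphic function $h=-\Lambda_x/\Lambda_y$ satisfies
$$h(y;t)=\frac{q_2\,(\tilde h\circ\Gamma)-q_1}{p_1-p_2\,(\tilde h\circ\Gamma)}\qquad(y\in\mathbb H,\ |y|\le r_1).\tag{4.5}$$
The matrix of this Möbius transformation is smooth, close to the identity, and real for $b=0$. By (4.1), $\operatorname{Im}(\tilde h\circ\Gamma)\le Cb$. So the spherical distance from $h(y;t)$ to the closed lower half-sphere is $O(b)$, uniformly in $t$. In particular, $h$ stays away from $i$ for $b\le b_0$ and $|y|\le r_1$, with $b_0$ independent of $t$.

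On the rest of $\mathbb H$, $h(y;t)$ tends uniformly to $h(y;x,0)$ as $\|t'\|\to0$. After decreasing $\varepsilon$, the function $1/(h-i)$ is therefore bounded and holomorphic on $\mathbb H$. Its boundary cluster values lie in the closed disc which is the image of the lower half-sphere. By the maximum principle all its values lie in that disc.

Since $h$ is finite near infinity, the open mapping theorem shows that it has no poles in $\mathbb H$. Thus $\operatorname{Im}h\le0$ on $\mathbb H$. For $|y|>r_1$ the function $h$ is symmetric, holomorphic up to infinity and smooth in $t$. Nevanlinna's representation gives (2.2) with $R=r_1$.

**Step 5: the support.** If $\ell+1\le|x|\le\ell+2$, then $\tilde h\circ\Gamma=0$. By (4.5), $h=-q_1/p_1$ is continuous across the real axis and vanishes at $y=0$. Hence $h=0$. Then $\mathcal L_x=0$, and $\partial_n\mathcal L=0$ by (2.1). So $\mathcal L$ extends by its initial values to all $x\in\mathbb R$. ∎

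*Proof of Theorem 4.1 (ii).* The set of $t'$ at which the two solutions agree is closed, so it suffices to show that it is open. Translate the times so that they agree at $t'=0$. By Theorem 3.1 the common chain is transversal, so Lemmas 4.3 and 4.4 apply. We show that each solution arises from a solution of (4.3), with $r$ chosen large enough for both.

Let $\mathcal L$ be one of them, and put
$$M=\sum_nnt_nz^{n-1}+\int_{-\infty}^x\big(g_z(z;s,t')-1\big)\,ds,\qquad z=\mathcal L(w;t).$$
At fixed $z$ we have $\partial_xM=g_z$. We also have $\partial_nM=\chi_ng_z$, because $\partial_ng=\partial_x(\mathcal B_n(g))$. Hence $D_nM=0$.

The backward flow in the proof of Lemma 4.4, with $\sigma=0$, continues $\Lambda$ and $M$ holomorphically to $\mathbb H$. They are locally $O(b^{-N})$, uniformly in $t$. By Proposition 2.2 they are smooth in $t$, so the $D_n$ annihilate them on all of $\mathbb H$.

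Let $\Gamma^0=(Y,X)$ be an almost analytic extension of the first integrals of the commuting real fields $D_n|_{b=0}$, with $\Gamma^0=(y,x)$ at $t'=0$. We use it for $|y|\le5r$, $x$ near $J$ and small $t'$. For small $b>0$ its values lie in a narrower wedge than $W$, and $\operatorname{Im}Y$ is comparable to $b$. Put
$$\mathcal F=(\tilde\Lambda,\tilde M),\qquad f=(\Lambda,M)-\mathcal F\circ\Gamma^0.$$
Then $f=O(b^{-N})$, while $\partial_{\bar y}f$ and $D_nf$ are $O(b^\infty)$ with all derivatives.

Consequently $f$ has a boundary value at $b=0$, which is a distribution in $\eta$ depending continuously on $t$ [8, §3.1]. This distribution is annihilated by the real fields $D_n$ and vanishes at $t'=0$. It is therefore zero.

Extend $f$ by zero to $b<0$. There is no jump, so its $\bar\partial$-derivative in the sense of distributions is smooth. By ellipticity of $\bar\partial$, the extension is smooth in $y$, with bounds uniform in $t$. Thus $f=O(b^\infty)$ with all $y$-derivatives, for $|y|\le4r$.

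By (4.2), the real Jacobian of $\mathcal F$ is $|\tilde\Lambda/y|$ times a factor close to $1$. So both $\mathcal F$ and $(d\mathcal F)^{-1}$ are moderate. Hence there are $N$ and $b_0$ such that, for $b\le b_0$, the map $\mathcal F$ is invertible on the ball of radius $b^N$ about $\Gamma^0(y;t)$. The image contains the ball of radius $b^{2N}$ about $\mathcal F(\Gamma^0)$, and the derivatives of the inverse grow at most like powers of $1/b$.

It follows that the equation
$$\mathcal F\circ\Gamma=(\Lambda,M)$$
has a solution $\Gamma=\Gamma^0+O(b^\infty)$ for $b\le b_0$, with the same estimate for all $y$-derivatives. For $b\ge b_0/2$ and small $t'$, the ordinary inverse function theorem gives a solution close to $(y,x)$. The two solutions agree on the overlap, since both are continuous in $t'$ and they agree at $t'=0$.

By reflection we obtain a smooth symmetric map $\Gamma$ on $|y|\le4r$. It is bounded in $C^3$ and tends uniformly to $(y,x)$ as $t'\to0$, so it converges in $C^2$. After reparametrisation it gives a disc $\gamma_X$ with $X$ close to $x$.

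This disc satisfies the first equation in (4.3) because $\Lambda$ and $M$ are holomorphic, and the second by the definition of $M$. By the uniqueness in Step 1, both solutions give the same disc. They therefore have the same $M$ as a function of $(z,t)$, and the same $g$, since $g_z=\partial_xM$. ∎

**Remark 4.5.** By Step 5 the hull at $x=+\infty$ does not depend on $t'$. All hulls of the solution therefore lie in one fixed hull, which takes the place of the $N$ fixed slits of a reduction.

## 5. Driving measures and $N$-variable reductions

Transversality places no restriction on the individual measures $\nu_x$. It restricts only their dependence on $x$.

**Proposition 5.1.** *A Löwner chain on $I$ is transversal in each of the following cases.*

(i) *$\nu_x=\int\mu(x,s)\,\delta_{\eta(x,s)}\,d\pi(s)$, where $\pi$ is any finite measure and each $x$-derivative of $\mu$ and $\eta$, including that of order zero, is bounded uniformly in $s$.*

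(ii) *$h$ extends holomorphically to $\{|y|>R'\}\times I'$, where $I'$ is a complex neighbourhood of $I$.*

*Proof.* (i) For small $\kappa_0$, the $x$-derivative of the phase $kx+l\eta(x,s)$ has modulus at least $|k|/2$. Repeated integration by parts gives (2.5).

(ii) We may assume $R'\ge R$. The function
$$\int e^{-il\eta}d\nu_x=\frac1{2\pi i}\oint_{|y|=2R'}e^{-ily}h\,dy$$
is holomorphic in $x$. Locally it is $O(1)$ for real $x$ and $O(e^{2R'|l|})$ for complex $x$. By the two-constants theorem it is $O(e^{C|l||\sigma|})$.

Extend $\rho$ almost analytically and apply Stokes' formula in the half-plane $k\sigma<0$. The integral in (2.5) is then bounded by $C_N\int_0^\infty\sigma^Ne^{-(|k|-C|l|)\sigma}d\sigma$ for every $N$. ∎

Smoothness of $h$ alone is not enough. For $\nu_x=e^{-1/x^2}\delta_{x^{1/3}}$ on $|x|<1$, the function $h$ is smooth for $|y|>1$. But for every small $s<0$ the map $x\mapsto x+sx^{1/3}$ has folds near $0$. The image of $d\nu_x\,dx$ under $x+s\eta$ then has unbounded density, contradicting (2.5). So no Löwner solution with these data exists near $x=0$.

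We now return to (1.1), with $\eta_i=V_i^2$. The $\eta_i$ may meet one another in any way, although the Gibbons–Tsarev system is singular at such points.

**Proposition 5.2.** *Let a compact chain be given by*
$$h=2y\sum_{i=1}^N\frac{\mu_i(x)}{\eta_i(x)-y},$$
*where $\mu_i,\eta_i$ are smooth and real, $\mu_i$ has compact support, and $\mu_i\eta_i\le0$. Then Theorem 4.1 applies. For small $\|t'\|$, the function $h(y;t)/y$ is rational of degree at most $N$. Near every point of a dense open set of such times, $\mathcal L$ depends on $t$ through at most $N$ variables.*

*Proof.* Transversality follows from Proposition 5.1 (i). The proof of Theorem 4.1 works with any $\tilde h$ having the properties in Lemma 4.3. We take
$$\tilde h=2y\sum_i\frac{\tilde\mu_i}{\tilde\eta_i-y},$$
with almost analytic extensions $\tilde\mu_i,\tilde\eta_i$. Only (4.1) needs checking.

Put $\nu_i=-2\mu_i\eta_i\ge0$ and $v=y-\tilde\eta_i$. For small $\kappa$ we have $\operatorname{Im}v\ge b/2$. Since $\nu_i$ is nonnegative with bounded second derivative, $|\nu_i'|\le C\sqrt{\nu_i}$. Therefore
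$$\operatorname{Im}\frac{-2\tilde\mu_i\tilde\eta_i}{v}\le-\frac{\nu_ib}{2|v|^2}+\frac{C|\sigma|\sqrt{\nu_i}+C\sigma^2}{|v|}\le\frac{C'\sigma^2}{b}.$$
The remaining part of $\tilde h$ is $-2\sum\tilde\mu_i$, whose imaginary part is $O(\sigma)$. This proves (4.1).

Multiply the numerator and denominator of (4.5) by $\prod_i(Y-\tilde\eta_i(X))$. Both become smooth up to the real axis and real on it, and the numerator vanishes at $y=0$. As $\|t'\|\to0$, the denominator tends to $\prod_i(y-\eta_i(x))$ in $C^N[-r_1,r_1]$. By Rolle's theorem it has at most $N$ zeros there, counted with multiplicity. Hence $\nu_t$ has finite support, and $h/y$ is rational with at most $N$ poles.

By (2.4), all the functions $\partial_nG/G$ are rational in $G$, vanish at infinity, and have at most these poles. So the map $t\mapsto\mathcal L$ has rank at most $N$. Its rank is locally constant on a dense open set, where the constant rank theorem applies. ∎

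## 6. Example

Let $\nu_0$ be any compactly supported positive measure, of mass $\mu>0$, and put
$$h_0(y)=\int\frac{d\nu_0(\eta)}{y-\eta}.$$
The chain with $h=h_0$ for all $x$ is transversal, and its $t_3$-flow can be written explicitly.

Let $\Theta$ be a primitive of $1/h_0$ near infinity. Define $\Lambda=y+O(1)$ by
$$\Theta(\Lambda)-\Theta(y)=-x-3t_3y+\tfrac94\mu t_3^2 .$$
Since $\Theta'(y)=y/\mu+O(1)$, we have $u=-\frac32\mu t_3$, and so $\psi_3=0$. Differentiation gives
$$\Theta'(\Lambda)\Lambda_x=-1,\qquad\Theta'(\Lambda)\,\partial_3\Lambda=-3(y+u),\qquad\Theta'(\Lambda)\Lambda_y=\frac1{h_0}-3t_3.$$
Hence $D_3\Lambda=0$, and
$$h(y;x,t_3)=\frac{h_0(y)}{1-3t_3h_0(y)}.$$

This is the Aronszajn–Krein formula for a rank-one perturbation. The driving measure at time $t_3$ is the spectral measure of the vector $1\in L^2(\nu_0)$ for the operator
$$f\mapsto\eta f+3t_3\int f\,d\nu_0 .$$

If $\nu_0$ has infinite support, then $h$ is not rational, so the solution does not satisfy (1.1) for any $N$. For instance, let $\nu_0$ be the Cantor measure. Then $h_0$ decreases from $+\infty$ to $-\infty$ across each bounded gap of the Cantor set. The driving measure is singular continuous at $t_3=0$, and for every $t_3\ne0$ it has exactly one atom in each of these gaps.
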